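\documentclass{article}

\usepackage{mathtools,amssymb,amsthm}
\usepackage{microtype}
\usepackage[numbers,sort&compress]{natbib}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\dd}{\,\rd}
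\newcommand{\kl}[2]{\operatorname{D}(#1\,\|\,#2)}
\newcommand{\FI}[2]{\operatorname{FI}(#1\,\|\,#2)}
\newcommand{\chis}[2]{\chi^2(#1\,\|\,#2)}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\Dom}{Dom}

\title{Reweighted information inequalities\\ without a decomposability assumption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Niles-Weed showed that if $\pi$ is a mixture of measures satisfying a log-Sobolev or transport-information inequality, then small relative Fisher information forces closeness to a reweighting of that mixture. We remove the mixture hypothesis. For any symmetric Markov semigroup whose $(m+1)$st eigenvalue $\lambda_{m+1}$ is positive, we decompose $\pi$ into at most $m$ components for which the reweighted inequality holds in Hellinger distance with constant $O(\log m\log\log m/\lambda_{m+1})$. No $m$ measures do better than $1/\lambda_{m+1}$. With $O(m\log^2m)$ components the constant becomes $O(\log m/\lambda_{m+1})$, which is sharp. The same components turn defective log-Sobolev and transport-information inequalities into reweighted ones, and their reweightings themselves have controlled Fisher information.
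\end{abstract}

\section{Introduction}
A reversible Markov process makes the relative Fisher information small whether or not it mixes.
The standard example is the Langevin diffusion
\begin{equation}\label{eq:langevin}
	dX_t=-\nabla V(X_t)\,dt+\sqrt2\,dB_t
\end{equation}
on $\RR^d$, with $V$ smooth and stationary law $\pi\propto e^{-V}$.
Writing $\FI\mu\pi=\int|\nabla\sqrt{\rd\mu/\rd\pi}|^2\dd\pi$, dissipation of entropy shows that the law $\mu_t$ of $X_t$ satisfies
\begin{equation}\label{eq:dissip}
	\int_0^t\FI{\mu_s}\pi\dd s\le\tfrac14\kl{\mu_0}\pi\,.
\end{equation}
Balasubramanian et al.~\cite{BCESZ} built a theory of non-log-concave sampling on this bound.
To interpret such guarantees, one needs to know which measures have small Fisher information.

Niles-Weed~\cite{NW} gave an answer for mixtures.
Suppose that $\pi=\sum_{i=1}^mw_i\pi_i$, and let $\cC$ be the convex hull of the components.
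If every $\pi_i$ satisfies a log-Sobolev inequality with constant $C_0$, then
\begin{equation}\label{eq:nw}
	\inf_{\tilde\pi\in\cC}\kl\mu{\tilde\pi}\le C_0\FI\mu\pi\qquad\forall\mu\,.
\end{equation}
Transport-information and Poincar\'e inequalities for the components give analogous bounds in transport cost and total variation.
These results have two limitations.
They say nothing about $\pi$ until a good decomposition has been supplied.
They also go in only one direction, since the elements of $\cC$ need not have small Fisher information.

We address both limitations.
Let $0=\lambda_1\le\lambda_2\le\cdots$ be the eigenvalues of the negative generator, in the min-max sense, and let $\ell=\log(em)$.
We show that for \emph{every} $\pi$ and every $C\gtrsim\ell\log(e\ell)/\lambda_{m+1}$, there is a decomposition of $\pi$ into at most $m$ components such that
\begin{equation}\label{eq:taste}
	\inf_{\tilde\pi\in\cC}H^2(\mu,\tilde\pi)\le2C\FI\mu\pi\quad\forall\mu\,,\qquad\quad\sup_{\tilde\pi\in\cC}\FI{\tilde\pi}\pi\lesssim\frac{\ell^2}C\,,
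\end{equation}
where $H$ is the Hellinger distance.
So measures with Fisher information well below $1/C$ are close to $\cC$, and members of $\cC$ have Fisher information at most $1/C$ up to a logarithmic factor.

The first bound is nearly optimal for each individual $\pi$, because no $m$ measures achieve a constant below $1/\lambda_{m+1}$.
If $O(m\ell^2)$ components are allowed, then $C\gtrsim\ell/\lambda_{m+1}$ suffices, and a Gaussian example shows that this factor $\ell$ cannot be improved.

Bounds in relative entropy or Wasserstein distance also require control of tails, which the spectrum does not provide.
We show that a \emph{defective} inequality, meaning one with an additive constant, is enough.
For relative entropy the resulting conditions are also necessary, so they characterize~\eqref{eq:nw} up to logarithmic factors in $m$ and one additional measure.

The Hellinger and entropy results hold for all symmetric Markov semigroups.
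No constant depends on the dimension or on the mixture weights.
Our construction is not an algorithm, and when a good decomposition is already known, the constant in~\eqref{eq:nw} is better than ours by logarithmic factors.
We do not know whether the factor $\log(e\ell)$ is needed with only $m$ components.

\section{Preliminaries and prior work}
Let $\pi$ be a Borel probability measure on a Polish space $\cX$.
Let $(P_t)_{t\ge0}$ be a $\pi$-symmetric Markov semigroup with generator $\cL$ and Dirichlet form $\cE$; see~\cite{BGL}.
We write $\cE(f)=\cE(f,f)$ and $\cA=\Dom(\cE)\cap L^\infty(\pi)$.
The Fisher information is $\FI\mu\pi=\cE(g)$ if $\mu=g^2\pi$ with $0\le g\in\Dom(\cE)$, and $+\infty$ otherwise.

We treat diffusions and jump processes together by working with increments.
For the stationary process, put $\delta f=f(X_t)-f(X_0)$ and $\bar f=\frac12(f(X_t)+f(X_0))$.
A function $f\in L^2(\pi)$ belongs to $\Dom(\cE)$ exactly when $t^{-1}\E(\delta f)^2$ is bounded, and
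\[
	\cE(f,g)=\lim_{t\to0}\frac1{2t}\E[\delta f\,\delta g]\,.
\]
Pointwise inequalities between increments therefore pass to $\cE$.
In particular, Lipschitz functions of finitely many elements of $\Dom(\cE)$ lie in $\Dom(\cE)$, and $\cE\big((\sum_if_i^2)^{1/2}\big)\le\sum_i\cE(f_i)$.
Since $\delta(af)=\bar a\,\delta f+\bar f\,\delta a$, we can define for $a,f\in\cA$ the weighted energy
\begin{equation}\label{eq:weighted}
	\cE_a(f):=\lim_{t\to0}\frac1{2t}\E[\bar a(\delta f)^2]=\cE(af,f)-\tfrac12\cE(a,f^2)\,.
\end{equation}
It is linear and monotone in $a$. For~\eqref{eq:langevin} it equals $\int a|\nabla f|^2\dd\pi$.
We will use two product rules:
\begin{align}
	\cE(af)&\le2\cE_{a^2}(f)+2\cE_{f^2}(a)\,,\label{eq:leibniz}\\
	\cE(af)&\le\cE_{a^2}(f)+\cE(a,af^2)\,.\label{eq:ground}
\end{align}
The second follows from the identity $(\delta(af))^2=a(X_0)a(X_t)(\delta f)^2+\delta a\,\delta(af^2)$.

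\begin{definition}
	A \emph{decomposition} of $\pi$ with $k$ components is a family of nonzero functions $p_1,\dots,p_k\ge0$ with $\sqrt{p_i}\in\cA$ and $\sum_ip_i=1$.
	Its weights are $w_i=\pi(p_i)$ and its components are $\pi_i=p_i\pi/w_i$.
	The convex hull of the components is denoted by $\cC$.
\end{definition}

We equip $\pi_i$ with the form $\cE_{p_i}/w_i$, which in the Langevin case is $\int|\nabla f|^2\dd\pi_i$.
As $\sum_i\cE_{p_i}=\cE$ on $\cA$, the compatibility condition assumed in~\cite{KLV,NW} holds with equality.

\begin{definition}
	For a Borel set $U$, let $\cF_U$ be the space of $f\in\Dom(\cE)$ that vanish almost everywhere outside $U$, and let
	\[
		\lambda_j(U):=\inf_{\substack{E\subseteq\cF_U\\ \dim E=j}}\ \sup_{0\ne f\in E}\frac{\cE(f)}{\|f\|_{L^2(\pi)}^2}\in[0,\infty]\,,\qquad\lambda_j:=\lambda_j(\cX)\,.
	\]
\end{definition}

We use two consequences of the min-max principle~\cite[Section XIII.1]{RS}.
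The spectral projection of $-\cL$ onto $[0,\lambda_{m+1})$ has rank at most $m$.
Also, $\lambda_{m+1}\le\lambda_{m+1}(U)$, so any $\lambda_j(U)<\lambda_{m+1}$ lies below the essential spectrum of the closed form $(\cE,\cF_U)$ and is an eigenvalue of it.

\subsection{Prior work}
Reweighted information inequalities were introduced in~\cite{NW}, and we use that paper's convexity argument to pass from components to mixtures.
Related local mixing guarantees appear in~\cite{CWZZ}.
Koehler, Lee, and Vuong~\cite[Lemma 9]{KLV} proved that a mixture of $m$ measures with Poincar\'e constant $C$ has $\lambda_{m+1}\ge1/C$.
Our main theorem contains a converse to their lemma.
Decompositions are also classical in the study of metastability, typically under a large separation between $\lambda_m$ and $\lambda_{m+1}$~\cite{Davies} or in a low-temperature limit~\cite{MS}. We assume neither.

The closest earlier converse that we know of is due to Oveis Gharan and Trevisan~\cite{OT}.
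They partition a finite graph into at most $m$ sets of inner conductance $\Omega(\lambda_{m+1}/m^2)$, where the eigenvalue is that of the normalized Laplacian.
By Cheeger's inequality, the pieces have Poincar\'e constant $O(m^4/\lambda_{m+1}^2)$.
We follow their plan of finding well-connected cores and then distributing the rest of the space among them, but carry out both steps differently.
Our components overlap, and their Poincar\'e constant is linear in $1/\lambda_{m+1}$ and nearly logarithmic in $m$.

Higher-order Cheeger inequalities~\cite{LOT,Miclo} produce many sparse cuts from many small eigenvalues; the sharp form was recently obtained by Li~\cite{Li}.
Those inequalities concern the boundaries of the pieces, whereas we need control inside each component.

Tightening a defective log-Sobolev inequality by means of a spectral gap goes back to Rothaus~\cite{Rothaus}, and Liu~\cite{Liu} proved a counterpart of Rothaus's lemma for $W_2$.
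Theorem~\ref{thm:tight} extends this principle from $\lambda_2$ to $\lambda_{m+1}$.

\subsection{Notation}
The norm and inner product of $L^2(\pi)$ are $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$, and $\cP(\cX)$ is the set of Borel probability measures.
We write $\operatorname{D}$ for relative entropy, $W_p$ for the Wasserstein distance, and $H^2(\mu,\nu)=\int(\sqrt{\rd\mu}-\sqrt{\rd\nu})^2$.
Recall that
\[
	\sup_U|\mu(U)-\nu(U)|^2\le H^2(\mu,\nu)\le\kl\mu\nu\le\chis\mu\nu\,.
\]
A set in the second argument of a divergence denotes the infimum over that set.
Throughout, $m\ge1$ is an integer, $\ell=\log(em)$, and $\lesssim$ hides a universal constant.

\section{Main results}
Our main theorem produces a reweighted inequality from the spectrum alone.

\begin{theorem}\label{thm:main}
	There is a universal constant $K$ with the following property.
	If $0<C<\infty$ and $C\lambda_{m+1}\ge K\ell\log(e\ell)$, then $\pi$ has a decomposition with at most $m$ components such that
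	\begin{align}
		H^2(\mu,\cC)&\le2C\FI\mu\pi&&\forall\mu\in\cP(\cX)\,,\label{eq:rh}\\
		\FI{\tilde\pi}\pi&\le K\ell^2/C&&\forall\tilde\pi\in\cC\,.\label{eq:smallfi}
	\end{align}
	Moreover, every component satisfies
	\begin{align}
		w_i\var_{\pi_i}(f)&\le C\,\cE_{p_i}(f)&&\forall f\in\cA\,,\label{eq:poin}\\
		\cE(f\sqrt{p_i})&\le K\ell^2\big(\cE_{p_i}(f)+C^{-1}\pi(p_if^2)\big)&&\forall f\in\cA,\ f\ge0\,.\label{eq:hardy}
	\end{align}
	Under the weaker condition $C\lambda_{m+1}\ge K\ell$, the same conclusions hold with at most $Km\ell^2$ components.
\end{theorem}

Inequality~\eqref{eq:poin} is the Poincar\'e inequality for $\pi_i$.
Inequality~\eqref{eq:hardy} says that Fisher information relative to a component controls Fisher information relative to $\pi$.
We construct a decomposition with these two properties in Section~\ref{sec:construction}. Here we deduce the other claims from them.

\begin{proof}[Proof of~\eqref{eq:rh} and~\eqref{eq:smallfi}]
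	We may assume that $\mu=g^2\pi$ with $0\le g\in\Dom(\cE)$.
	Apply~\eqref{eq:poin} to $g\wedge R$, sum over $i$, and let $R\to\infty$. This gives
	\begin{equation}\label{eq:sigma}
		\sigma^2:=\sum_iw_i\var_{\pi_i}(g)\le C\,\cE(g)\,.
	\end{equation}
	Let $z_i=\pi_i(g^2)^{1/2}$.
	As in~\cite{NW}, write $\mu=\sum_iw_iz_i^2\mu_i$ with $\mu_i=g^2\pi_i/z_i^2$, omitting terms with $z_i=0$.
	Then
	\[
		z_i^2H^2(\mu_i,\pi_i)=2z_i\big(z_i-\pi_i(g)\big)\le2\var_{\pi_i}(g)\,,
	\]
	and joint convexity of $H^2$ gives $H^2(\mu,\sum_iw_iz_i^2\pi_i)\le2\sigma^2$. This proves~\eqref{eq:rh}.

	Taking $f=1$ in~\eqref{eq:hardy} gives~\eqref{eq:smallfi} for $\tilde\pi=\pi_i$.
	It extends to $\cC$ because $(x,y)\mapsto(\sqrt x-\sqrt y)^2$ is convex, and hence so is $\FI\cdot\pi$.
\end{proof}

The same decomposition yields reweighted log-Sobolev and transport-information inequalities.
For $\nu\in\cP(\cX)$, let $\cC_\nu$ be the convex hull of $\cC\cup\{\nu\}$. In the basic case $\nu=\pi$, this is just $\cC$.

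\begin{theorem}\label{thm:tight}
	Take a decomposition given by Theorem~\ref{thm:main}, and let $\nu\in\cP(\cX)$, $A>0$, and $B\ge0$. If
	\begin{equation}\label{eq:dlsi}
		\kl\mu\nu\le A\FI\mu\pi+B\qquad\forall\mu\in\cP(\cX)\,,
	\end{equation}
	then
	\[
		\kl\mu{\cC_\nu}\le\big(2K\ell^2A+(B+4)C\big)\FI\mu\pi\qquad\forall\mu\in\cP(\cX)\,.
	\]
	For the Langevin diffusion and $p\in[1,2]$, if
	\begin{equation}\label{eq:dti}
		W_p^2(\mu,\nu)\le A\FI\mu\pi+B\qquad\forall\mu\in\cP(\RR^d)\,,
	\end{equation}
	then
	\[
		W_p^2(\mu,\cC_\nu)\le\big(2K\ell^2A+(B+16C)C\big)\FI\mu\pi\qquad\forall\mu\in\cP(\RR^d)\,.
	\]
\end{theorem}

The proof does not establish either inequality for the components.
Instead it splits $\mu$ into a part that is close to $\cC$ in $\chi^2$-divergence and a remainder of small mass. The defective inequality is applied only to the remainder.

\begin{proof}
	Let $\mu=g^2\pi$ and $\sigma^2$ be as above. Put $c_i=\pi_i(g)$ and
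	\[
		R_i=g^2-(g-c_i)_+^2\ge0\,,\qquad h=\Big(\sum_ip_i(g-c_i)_+^2\Big)^{1/2}\,,
	\]
	so that $g^2=\sum_ip_iR_i+h^2$.
	With $r_i=\pi_i(R_i)$ and $\ep=\|h\|^2$, we obtain the convex combination
	\begin{equation}\label{eq:split}
		\mu=\sum_iw_ir_i\,\mu_i+\ep\mu_*\,,\qquad\mu_i=\frac{R_i}{r_i}\pi_i\,,\quad\mu_*=\frac{h^2}\ep\pi\,,
	\end{equation}
	where terms of zero mass are omitted.

	Checking the cases $g\le c_i$ and $g>c_i$ shows that $R_i\ge2c_ig-c_i^2$ and $|R_i-c_i^2|\le2c_i|g-c_i|$.
	Hence $r_i\ge c_i^2$ and $\var_{\pi_i}(R_i)\le4c_i^2\var_{\pi_i}(g)$. It follows that
	\begin{equation}\label{eq:bulk}
		\sum_iw_ir_i\,\chis{\mu_i}{\pi_i}=\sum_i\frac{w_i}{r_i}\var_{\pi_i}(R_i)\le4\sigma^2\,.
	\end{equation}
	For the remainder, we have $\ep\le\sigma^2$. If $g$ is bounded, then~\eqref{eq:hardy} and~\eqref{eq:sigma} give
	\begin{equation}\label{eq:outlier}
		\ep\FI{\mu_*}\pi=\cE(h)\le\sum_i\cE\big((g-c_i)_+\sqrt{p_i}\big)\le K\ell^2\Big(\cE(g)+\frac{\sigma^2}C\Big)\le2K\ell^2\cE(g)\,.
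	\end{equation}
	The bound $\cE(h)\le2K\ell^2\cE(g)$ extends to unbounded $g$ by truncation, since $h$ depends continuously on $g$ in $L^2(\pi)$ and $\cE$ is lower semicontinuous.

	Now let $\mathsf d$ be any jointly convex divergence such that $\mathsf d(\cdot,\pi_i)\le a\,\chis\cdot{\pi_i}$ for all $i$ and $\mathsf d(\cdot,\nu)\le A\FI\cdot\pi+B$.
	Comparing~\eqref{eq:split} with $\sum_iw_ir_i\pi_i+\ep\nu$ and using~\eqref{eq:sigma}, \eqref{eq:bulk}, and~\eqref{eq:outlier}, we get
	\begin{equation}\label{eq:general}
		\mathsf d(\mu,\cC_\nu)\le\big(2K\ell^2A+(B+4a)C\big)\FI\mu\pi\,.
	\end{equation}
	For relative entropy we may take $a=1$.

	The function $W_p^2=(W_p^p)^{2/p}$ is jointly convex and at most $W_2^2$, so it remains to show that $W_2^2(f\pi_i,\pi_i)\le4C\var_{\pi_i}(f)$ for every density $f$.
	This is a known consequence of the Poincar\'e inequality (see~\cite{Liu}, where this constant is credited to Ledoux). We include the argument because $p_i$ need not be smooth.
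	For bounded Lipschitz $\psi$, the function $\psi_t(x)=\inf_y\{\psi(y)+|x-y|^2/2t\}$ is bounded and Lipschitz in $(t,x)$, and $\partial_t\psi_t=-\frac12|\nabla\psi_t|^2$ almost everywhere.
	Put $f_t=(1-t)^2+(2t-t^2)f$ and $y_t=(1-t)\pi_i(|\nabla\psi_t|^2)^{1/2}$.
	By~\eqref{eq:poin}, for almost every $t\in[0,1]$,
	\[
		\frac{d}{dt}\pi_i(\psi_tf_t)\le-\tfrac12y_t^2+2y_t\sqrt{C\var_{\pi_i}(f)}\le2C\var_{\pi_i}(f)\,.
	\]
	Integrating in $t$ and applying Kantorovich duality gives the claim, so~\eqref{eq:general} holds with $a=4C$.
\end{proof}

\begin{remark}
	The defective inequalities can often be checked without knowing anything about the wells of $V$.
	If $\mu$ has Lebesgue density $f^2$ with $f$ in the core $C_c^\infty(\RR^d)$, integration by parts gives
	\[
		\FI\mu\pi=\int|\nabla f|^2\dd x+\frac14\int\big(|\nabla V|^2-2\Delta V\big)f^2\dd x\,.
	\]
	Suppose that $|\nabla V|^2-2\Delta V\ge\alpha^2|x|^2-\beta$ with $\alpha,\beta>0$, and let $\nu=\cN(0,I/\alpha)$.
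	Then $\FI\mu\nu\le\FI\mu\pi+\beta/4$.
	The Gaussian log-Sobolev inequality gives~\eqref{eq:dlsi} with $A=2/\alpha$ and $B=\beta/2\alpha$, and Talagrand's inequality then gives~\eqref{eq:dti}.

	Next take $V=(1+x^2)^{3/4}$ on $\RR$, for which $\lambda_2>0$ by log-concavity.
	The same identity and the bound $\int f^2\log f^2\le\|f\|_\infty^2\le1+\int|f'|^2$ give~\eqref{eq:dlsi} with $\nu\propto e^{-|x|}$.
	So Theorem~\ref{thm:tight} applies, although $\pi$ is not sub-Gaussian and therefore is not a finite mixture of measures satisfying log-Sobolev inequalities.
\end{remark}

We turn to optimality. The lower bounds allow arbitrary measures, which need not be components of $\pi$.

\begin{theorem}\label{thm:lower}
	Let $\cD$ be the convex hull of $\nu_1,\dots,\nu_k\in\cP(\cX)$, and suppose that $H^2(\mu,\cD)\le C_0\FI\mu\pi$ for all $\mu$, where $C_0>0$.
	\begin{enumerate}
		\item If $k\le m$, then $C_0\ge1/\lambda_{m+1}$.
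		\item For arbitrarily large $m$, there is a dimension in which the Langevin diffusion for the standard Gaussian measure has the following property: if $k\le m^2$, then $C_0\gtrsim\ell/\lambda_{m+1}$.
	\end{enumerate}
\end{theorem}

The proof of the second part adapts an anticoncentration idea from lower bounds for the gap Hamming problem~\cite{CR,Sherstov}.

\begin{proof}
	For the first part, let $E\subseteq L^1(\pi)$ be the span of the densities of the absolutely continuous parts of the $\nu_i$.
	Taking $\mu=\pi$ shows that $1\in E$.
	Fix $f\in\cA$ and apply the hypothesis to $\mu\propto(1+tf)^2\pi$ for small $t>0$.
	After clearing the normalization, we find $0\le e_t\in E$ with
	\[
		\|1+tf-\sqrt{e_t}\|^2\le C_0t^2\cE(f)+t^3\,.
	\]
	The functions $s_t=(\sqrt{e_t}-1)/t$ are therefore bounded in $L^2(\pi)$.
	As $t\to0$ they have a weak limit point $s$, and $\|f-s\|^2\le C_0\cE(f)$.
	Since $s_t+ts_t^2/2=(e_t-1)/2t\in E$ and $ts_t^2\to0$ in $L^1(\pi)$, we have $s\in E$.
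	Thus the squared distance from $f$ to $E\cap L^2(\pi)$ is at most $C_0\cE(f)$, and by truncation this holds for all $f\in\Dom(\cE)$.
	Every subspace of dimension $m+1$ contains a nonzero function orthogonal to $E\cap L^2(\pi)$, which proves the claim.

	For the second part, let $n$ be a large even integer, $\pi=\cN(0,I_{3n})$, and $m=\binom{4n}n\le16^n$.
	Counting Hermite polynomials gives $\lambda_{m+1}=n+1\gtrsim\ell$, so we must show that $C_0\gtrsim1$.

	Let $\ep=10^{-6}$. Fix a smooth $g\ge0$ supported in $[-\ep,\ep]$ whose square has Gaussian mean one, and put $R=\|g\|_\infty^2$.
	For a unit vector $a$, the measure $\mu_a=g(a\cdot x)^2\pi$ is supported on the slab $T_a=\{x:|a\cdot x|\le\ep\}$, and $\FI{\mu_a}\pi$ is a universal constant.
	It suffices to find $a$ with $H(\mu_a,\cD)\ge1/4$. Suppose that there is none.

	By Markov's inequality, there is a set $N$ with $\pi(N)\le1/4R$ outside which $\nu_i\le4Rk\,\pi$ for all $i$.
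	Since $\mu_a(T_a\setminus N)\ge3/4$, each $a$ has an index $i$ with $\nu_i(T_a\setminus N)\ge1/2$.
	One index $i$ therefore works for a set $\Sigma$ of directions of normalized measure at least $1/k$.
	Draw $a_1,\dots,a_n$ independently and uniformly from $\Sigma$, and let $\theta_j$ be the distance from $a_j$ to the span of its predecessors.
	Then
	\begin{equation}\label{eq:slabs}
		2^{-n}\le\int_{N^c}\mathbb P(x\in T_{a_1})^n\,\nu_i(\rd x)\le4Rk\,\E\,\pi\Big(\bigcap_jT_{a_j}\Big)\le4Rk\,\E\prod_j\frac\ep{\theta_j}\,.
	\end{equation}
	The first step is Jensen's inequality. The last holds because, under $\pi$, the variable $a_j\cdot x$ is Gaussian with variance $\theta_j^2$ given the earlier ones.

	Let $\theta$ be the length of the projection of a uniform unit vector onto a fixed subspace of dimension $2n$.
	Independence of the length and direction of a Gaussian vector gives
	\[
		\E\theta^{-n}=\frac{\E(\chi^2_{2n})^{-n/2}}{\E(\chi^2_{3n})^{-n/2}}\le\frac{(3n)^{n/2}}{(2n-2)(2n-4)\cdots n}\le3^{n/2}\,.
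	\]
	As $k\le256^n$, the conditional mean of $1/\theta_j$ given $a_1,\dots,a_{j-1}$ is at most $(k\,3^{n/2})^{1/n}\le444$.
	Now~\eqref{eq:slabs} yields $1\le4R(2\cdot256\cdot444\,\ep)^n\le4R\cdot4^{-n}$, which is false for large $n$.
\end{proof}

It follows that the hypotheses of our reweighted log-Sobolev inequality are necessary. In particular, they hold whenever those of~\eqref{eq:nw} do.

\begin{corollary}
	Suppose that the convex hull $\cD$ of some $m$ probability measures satisfies $\kl\mu\cD\le C_0\FI\mu\pi$ for all $\mu$.
	Then $\lambda_{m+1}\ge1/C_0$, and~\eqref{eq:dlsi} holds for some $\nu$ with $A=C_0$ and $B=\log m$.
	Conversely, these two conditions imply that the convex hull $\cD'$ of some $m+1$ probability measures satisfies
	\[
		\kl\mu{\cD'}\lesssim\ell^2\log(e\ell)\,C_0\FI\mu\pi\qquad\forall\mu\in\cP(\cX)\,.
	\]
\end{corollary}
\begin{proof}
	The eigenvalue bound follows from Theorem~\ref{thm:lower}.
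	If $\nu$ is the average of the $m$ measures, then every $\tilde\pi\in\cD$ satisfies $\tilde\pi\le m\nu$, so $\kl\mu\nu\le\kl\mu{\tilde\pi}+\log m$.
	The converse is Theorem~\ref{thm:tight} with $C=K\ell\log(e\ell)C_0$.
\end{proof}

\section{Metastability and convergence to a reweighted mixture}
Let $\mu_t=\mu_0P_t$.
The two inequalities in~\eqref{eq:taste} have complementary dynamical meanings: the process approaches $\cC$, and it moves slowly when started in $\cC$.

\begin{theorem}
	Take a decomposition given by Theorem~\ref{thm:main}. For all $\mu_0\in\cP(\cX)$ and $t>0$,
	\[
		\frac1t\int_0^tH^2(\mu_s,\cC)\dd s\le\frac{C}{2t}\kl{\mu_0}\pi\,.
	\]
	If $\mu_0\in\cC$, then $H^2(\mu_t,\mu_0)\le2K\ell^2t/C$.
\end{theorem}
\begin{proof}
	The bound~\eqref{eq:dissip} holds for every symmetric semigroup, since $\cE(f,\log f)\ge4\cE(\sqrt f)$. Together with~\eqref{eq:rh}, it gives the first claim.
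	If $\mu_0=g^2\pi$ with $g\ge0$, then $\sqrt{P_t(g^2)}\ge P_tg$, and so
	\[
		H^2(\mu_t,\mu_0)\le2-2\langle g,P_tg\rangle\le2t\,\cE(g)\,.
	\]
	Now apply~\eqref{eq:smallfi}.
\end{proof}

The parameter $C$ is thus a time scale, and it may be chosen freely above the threshold in Theorem~\ref{thm:main}.
Under~\eqref{eq:dlsi} or~\eqref{eq:dti}, Theorem~\ref{thm:tight} gives the corresponding $O(1/t)$ bound in relative entropy or squared Wasserstein distance.

\section{Duality theory and the construction of the components}\label{sec:construction}
It remains to find a decomposition satisfying~\eqref{eq:poin} and~\eqref{eq:hardy}.
We first show that every region with a small first eigenvalue contains a well-connected core.
We then pack cores greedily, and use convex duality to distribute the rest of the space among them.

The number of cores is controlled by two standard counting bounds; compare~\cite{LOT}.

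\begin{lemma}\label{lem:count}
	Suppose that $\lambda_1(U_i)<\lambda_{m+1}/2$ for $i=1,\dots,k$.
	If the sets $U_i$ are disjoint, then $k\le m$.
	If each point lies in at most $M$ of them, then $k\le2Mm$.
\end{lemma}
\begin{proof}
	Choose unit vectors $f_i\in\cF_{U_i}$ with $\cE(f_i)<\lambda_{m+1}/2$.
	In the disjoint case the $f_i$ are orthonormal, and at most two of the increments $\delta f_i$ are nonzero.
	Hence $\cE(\sum_ic_if_i)\le2\sum_ic_i^2\cE(f_i)$, which gives $\lambda_k<\lambda_{m+1}$.

	For the second claim, let $(e_j)$ be an orthonormal basis of the spectral subspace for $[0,\lambda_{m+1})$.
	Then $\frac12\le\sum_j\langle f_i,e_j\rangle^2\le\sum_j\int_{U_i}e_j^2\dd\pi$. Summing over $i$ gives $k/2\le Mm$.
\end{proof}

For the rest of the section, fix $\gamma>0$, put
\[
	n=\lceil\log_2(m+1)\rceil\le2\ell\,,\qquad\eta=n\gamma\,,
\]
and assume that $\lambda_{m+1}>8\eta$.

\begin{lemma}\label{lem:core}
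	If $\lambda_1(\Omega)\le\eta$, then there is a nonzero $\phi\in\cA$ with $0\le\phi\le\1_\Omega$ such that
	\begin{align}
		\cE(\phi,f)&\le2\eta\langle\phi,f\rangle&&\forall f\in\cA,\ f\ge0\,,\label{eq:sub}\\
		\gamma\min_{c\in\RR}\|\phi(f-c)\|^2&\le2\cE_{\phi^2}(f)&&\forall f\in\cA\,,\label{eq:corepoin}\\
		\lambda_1(\{\phi>t\})&\le2\eta\Big(1+\frac{\log(12n)}{\log(1/2t)}\Big)&&\forall t\in(0,\tfrac12)\,.\label{eq:top}
	\end{align}
\end{lemma}
\begin{proof}
	\emph{Step 1: a subset with a spectral gap.}
	We claim that some $U\subseteq\Omega$ satisfies
	\begin{equation}\label{eq:U}
		\lambda_1(U)\le2\eta-\gamma\qquad\text{and}\qquad\lambda_2(U)\ge\lambda_1(U)+\gamma\,.
	\end{equation}
	Consider a set $U$ satisfying the first condition but not the second.
	Then $\lambda_1(U)$ and $\lambda_2(U)$ are eigenvalues, with orthonormal eigenfunctions $u\ge0$ and $v$.
	If $v$ changes sign, then $\cE(v_\pm)\le\pm\cE(v,v_\pm)=\lambda_2(U)\|v_\pm\|^2$.
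	If it does not, then $uv=0$.
	In either case, $U$ contains two disjoint sets with first eigenvalue at most $\lambda_1(U)+\gamma$.
	If the claim failed, we could repeat this splitting for $n$ generations, starting from $\Omega$.
	That would produce $2^n>m$ disjoint sets with first eigenvalue at most $2\eta$, contradicting Lemma~\ref{lem:count}.

	Fix $U$ satisfying~\eqref{eq:U}. Let $\lambda=\lambda_1(U)$, and let $u\ge0$ be a corresponding unit eigenfunction. Then
	\begin{equation}\label{eq:gap}
		\cE(f)\ge(\lambda+\gamma)\|f\|^2-\gamma\langle f,u\rangle^2\qquad\forall f\in\cF_U\,.
	\end{equation}

	\emph{Step 2: an obstacle problem.}
	Let $\rho=\lambda+\gamma/2\le2\eta$, and minimize
	\[
		J(f)=\cE(f)-\rho\|f\|^2\qquad\text{over }\{f\in\cF_U:0\le f\le1\}\,.
	\]
	By~\eqref{eq:gap}, $J+\gamma\langle\cdot,u\rangle^2$ is a nonnegative continuous quadratic form on the Hilbert space $\cF_U$. So $J$ is weakly lower semicontinuous.
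	The constraint set is closed and convex, and minimizing sequences are bounded, so a minimizer $\phi$ exists.
	Since $J(u)<0$, we have $J((u\wedge R)/R)<0$ for large $R$. Hence $J(\phi)<0$, and~\eqref{eq:gap} gives
	\begin{equation}\label{eq:overlap}
		\langle\phi,u\rangle\ge\|\phi\|/\sqrt2>0\,.
	\end{equation}

	For $0\le f\in\cA$ and $s>0$, the competitor $\phi_s=(\phi-sf)_+$ satisfies $\cE(\phi_s)\le\cE(\phi-sf)$ and $\phi_s^2\ge\phi^2-2s\phi f$.
	Letting $s\to0$ in $(J(\phi_s)-J(\phi))/s\ge0$ yields
	\begin{equation}\label{eq:subrho}
		\cE(\phi,f)\le\rho\langle\phi,f\rangle\,,
	\end{equation}
	which implies~\eqref{eq:sub}.
	Given any $f\in\cA$, use~\eqref{eq:overlap} to choose $c$ with $\langle\phi(f-c),u\rangle=0$.
	By~\eqref{eq:gap}, \eqref{eq:ground}, and~\eqref{eq:subrho},
	\[
		(\lambda+\gamma)\|\phi(f-c)\|^2\le\cE(\phi(f-c))\le\cE_{\phi^2}(f)+\rho\|\phi(f-c)\|^2\,.
	\]
	This proves~\eqref{eq:corepoin}.

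	\emph{Step 3: the upper level sets.}
	Now use the competitor $\phi_s=(\phi+su)\wedge1$.
	It satisfies $\cE(\phi_s)\le\cE(\phi+su)$ and $\phi_s^2\ge\phi^2+2\phi(\phi_s-\phi)$, and $(\phi_s-\phi)/s$ increases to $u\1_{\{\phi<1\}}$ as $s\downarrow0$.
	Therefore $\rho\int_{\{\phi<1\}}\phi u\dd\pi\le\cE(\phi,u)=\lambda\langle\phi,u\rangle$. Rearranging,
	\[
		\frac\gamma2\langle\phi,u\rangle\le\rho\int_{\{\phi=1\}}u\dd\pi\le2\eta\,\pi(\phi=1)^{1/2}\,.
	\]
	Together with~\eqref{eq:overlap}, this gives $\|\phi\|^2\le32n^2\pi(\phi=1)$.
	So the $C^1$ function $G(s)=\|(\phi-s)_+\|^2$ satisfies $G(t)\le\|\phi\|^2\le(12n)^2G(1/2)$.

	Let $\Lambda=\lambda_1(\{\phi>t\})$. For $t\le s\le1/2$, inequality~\eqref{eq:sub} gives
	\[
		\Lambda G(s)\le\cE((\phi-s)_+)\le\cE(\phi,(\phi-s)_+)\le2\eta\langle\phi,(\phi-s)_+\rangle=2\eta G(s)-\eta sG'(s)\,.
	\]
	Dividing by $sG(s)$ and integrating, we get $(\Lambda-2\eta)\log(1/2t)\le2\eta\log(12n)$, which is~\eqref{eq:top}.
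\end{proof}

\begin{lemma}\label{lem:pack}
	There are nonzero $\phi_1,\dots,\phi_k\in\cA$ with values in $[0,1]$, each satisfying~\eqref{eq:sub} and~\eqref{eq:corepoin}, such that $S:=\sum_i\phi_i^2\le17/16$ and, for all $0\le f\in\cA$,
	\begin{align}
		\cE(Sf)&\le2\cE(f)+4\eta\|Sf\|^2\,,\label{eq:mult}\\
		\gamma\|f\|^2&\le K_1\big(\cE(f)+\gamma\,\pi(Sf^2)\big)\,,\label{eq:cover}
	\end{align}
	where $K_1$ is universal. We have $1\le k\le1224mn^2$, and $k\le m$ if $\lambda_{m+1}>4\eta\log_2(24n)$.
\end{lemma}
\begin{proof}
	Given $\phi_1,\dots,\phi_j$, let $\Omega_j=\{\sum_{i\le j}\phi_i^2\le1/16\}$.
	If $\lambda_1(\Omega_j)\le\eta$, obtain $\phi_{j+1}$ by applying Lemma~\ref{lem:core} to $\Omega_j$. Otherwise stop.
	At least one step is taken, since $\lambda_1(\cX)=0$.

	At every stage $\sum_i\phi_i^2\le17/16$, so each point lies in at most $612n^2$ of the sets $\{\phi_i>1/(24n)\}$.
	By~\eqref{eq:top}, these sets have first eigenvalue at most $4\eta$.
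	Lemma~\ref{lem:count} shows that the procedure stops after $k\le1224mn^2$ steps.
	The sets $\{\phi_i>1/4\}$ are disjoint, because all later functions vanish where $\phi_i>1/4$.
	By~\eqref{eq:top}, they have first eigenvalue at most $2\eta\log_2(24n)$. Lemma~\ref{lem:count} thus gives $k\le m$ under the stronger hypothesis.

	For $f\ge0$, nonnegativity of $\cE_f(\phi_i)$ means that $\cE(\phi_i^2,f)\le2\cE(\phi_i,\phi_if)$.
	By~\eqref{eq:sub}, it follows that $\cE(S,f)\le4\eta\langle S,f\rangle$.
	Applying this to $Sf^2$ and using~\eqref{eq:ground} and $S^2\le2$ gives~\eqref{eq:mult}.

	Finally, $h=(f-16Sf)_+$ vanishes outside $\Omega_k$, so
	\[
		\eta\|h\|^2\le\cE(h)\le2\cE(f)+512\,\cE(Sf)\,.
	\]
	Since $f\le h+16Sf$, inequality~\eqref{eq:mult} yields $\eta\|f\|^2\lesssim\cE(f)+\eta\,\pi(Sf^2)$.
	Multiplying by $\gamma/\eta\le1$ gives~\eqref{eq:cover}.
\end{proof}

Inequality~\eqref{eq:cover} says that the space is well connected to the cores taken together.
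Duality splits it into one inequality for each core, with a universal constant.

\begin{lemma}\label{lem:dual}
	Let $r=1+\log k$ and $K_2=2eK_1+52$.
	There are $q_1,\dots,q_k\ge0$ with $\sqrt{q_i}\in\cA$ and $\sum_iq_i=1$ such that, for all $i$ and all $f\in\cA$,
	\begin{equation}\label{eq:route}
		\gamma\,\pi(q_if^2)+r^{-2}\cE_{f^2}(\sqrt{q_i})\le K_2\big(\cE_{q_i}(f)+\gamma\|\phi_if\|^2\big)\,.
	\end{equation}
\end{lemma}
\begin{proof}
	Let $\cQ$ be the set of nonnegative $q\in L^2(\pi)^k$ with $\sum_iq_i=1$. It is convex and weakly compact.
	Let $\cQ_0$ be the convex subset on which every $\sqrt{q_i}$ lies in $\cA$.
	Let $\cG$ be the convex set of $G\in\cA^k$ whose entries are bounded below by a positive constant.
	For $q\in\cQ_0$ and $G\in\cG$, define
	\[
		\Theta(q,G)=\sum_i\Big[\gamma\,\pi(q_iG_i)+r^{-2}\cE_{G_i}(\sqrt{q_i})-K_2\,\cE_{q_i}(\sqrt{G_i})-K_2\gamma\,\pi(\phi_i^2G_i)\Big]\,,
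	\]
	and set $\Theta(q,G)=+\infty$ for $q\in\cQ\setminus\cQ_0$.
	By convexity of $(\sqrt x-\sqrt y)^2$, this is convex in $q$ and concave in $G$.

	\emph{Step 1: each $G$ admits a $q$ with $\Theta(q,G)\le0$.}
	Write $f_i=\sqrt{G_i}$ and put
	\[
		F=\Big(\sum_if_i^{-2r}\Big)^{-1/(2r)}\,,\qquad s_i=F/f_i\in(0,1]\,,\qquad q_i=s_i^{2r}\,.
	\]
	Then $q\in\cQ_0$, and H\"older's inequality gives
	\begin{equation}\label{eq:holder}
		\sum_is_i^{2r-2}\le k^{1/r}\le e\,,\qquad\text{so that}\qquad\sum_iq_if_i^2\le eF^2\,.
	\end{equation}
	Let $Z=\sum_i\bar q_i(\delta f_i)^2$.
	As a function of $(f_1,\dots,f_k)$, the quantity $F$ is concave, with partial derivatives $s_i^{2r+1}\le q_i$.
	Let $x$ be whichever of $X_0,X_t$ has the smaller value of $F$.
	The tangent plane at $x$ gives $|\delta F|\le\sum_iq_i(x)|\delta f_i|$, and hence $(\delta F)^2\le2Z$.
	Applying~\eqref{eq:cover} to $F$ and using~\eqref{eq:holder} and $F\le f_i$, we obtain
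	\begin{equation}\label{eq:first}
		\gamma\sum_i\pi(q_if_i^2)\le eK_1\sum_i\big(2\cE_{q_i}(f_i)+\gamma\|\phi_if_i\|^2\big)\,.
	\end{equation}

	Next, let $\hat s_i=\max\{s_i(X_0),s_i(X_t)\}$. We have
	\[
		|\delta\sqrt{q_i}|\le r\hat s_i^{\,r-1}|\delta s_i|\,,\qquad\bar f_i\,\delta s_i=\delta F-\bar s_i\,\delta f_i\,,\qquad\overline{f_i^2}\le2(\bar f_i)^2\,.
	\]
	Also $\sum_i\hat s_i^{\,2r-2}\le2e$ and $\hat s_i^{\,2r}\le2\bar q_i$. Therefore
	\[
		\sum_i\overline{f_i^2}\,(\delta\sqrt{q_i})^2\le4r^2\sum_i\Big(\hat s_i^{\,2r-2}(\delta F)^2+\hat s_i^{\,2r}(\delta f_i)^2\Big)\le4r^2(4e+2)Z\le52r^2Z\,.
	\]
	Thus $r^{-2}\sum_i\cE_{G_i}(\sqrt{q_i})\le52\sum_i\cE_{q_i}(f_i)$. Adding~\eqref{eq:first} gives $\Theta(q,G)\le0$.

	\emph{Step 2: $\Theta(\cdot,G)$ is weakly lower semicontinuous on $\cQ$.}
	By convexity, it suffices to consider a sequence $q^j\to q$ in $L^2(\pi)^k$ along which $\Theta(q^j,G)$ is bounded above.
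	Since $G_i$ is bounded below and $\cE_{q_i^j}(f_i)\le\cE(f_i)$, the energies $\cE((q_i^j)^{1/2})$ are bounded.
	Hence $q\in\cQ_0$, and the sequences $(q_i^j)^{1/2}$, $q_i^j$, and $q_i^jf_i$ converge weakly in $\Dom(\cE)$.
	By~\eqref{eq:weighted}, $\cE_{q_i^j}(f_i)\to\cE_{q_i}(f_i)$.
	The quadratic form $\cE_{G_i}$ is nonnegative and bounded by a multiple of $\cE$, so it is weakly lower semicontinuous.
	The remaining terms are continuous.

	\emph{Step 3: one $q$ works for all $G$.}
	This is the usual minimax argument~\cite{Fan}.
	Let $G^1,\dots,G^N\in\cG$, and suppose that $\ep:=\min_{q\in\cQ}\max_j\Theta(q,G^j)$ is positive.
	The convex set
	\[
		\{z\in\RR^N:\text{for some }q\in\cQ_0,\ z_j\ge\Theta(q,G^j)\text{ for all }j\}
	\]
	is disjoint from $(-\infty,\ep)^N$.
	Separating the two gives a probability vector $(t_j)$ with $\sum_jt_j\Theta(q,G^j)\ge\ep$ for all $q\in\cQ_0$.
	By concavity, this contradicts Step~1 for $\sum_jt_jG^j$.
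	So the weakly compact sets $\{q:\Theta(q,G)\le0\}$ have the finite intersection property, and they share a point $q\in\cQ_0$.

	To obtain~\eqref{eq:route}, take $G_i=(|f|+\ep)^2$ and $G_j=\ep$ for $j\ne i$. Use $f^2\le G_i$ and $\cE_{q_i}(|f|+\ep)\le\cE_{q_i}(f)$, and let $\ep\to0$.
\end{proof}

We can now complete the proof of Theorem~\ref{thm:main}.

\begin{proof}[Proof of~\eqref{eq:poin} and~\eqref{eq:hardy}]
	With $\phi_i$ and $q_i$ as above, define
	\[
		b_i=q_i+\phi_i^2\,,\qquad p_i=\frac{b_i}{1+S}\,.
	\]
	This is a decomposition of $\pi$, and $b_i/3\le p_i\le b_i$.

	Given $f\in\cA$, choose $c$ attaining the minimum in~\eqref{eq:corepoin} for $\phi_i$, and apply~\eqref{eq:route} to $f-c$. We get
	\begin{equation}\label{eq:finalpoin}
		\gamma\,\pi\big(p_i(f-c)^2\big)\le K_2\,\cE_{q_i}(f)+2(K_2+1)\cE_{\phi_i^2}(f)\le K_3\,\cE_{p_i}(f)\,,
	\end{equation}
	where $K_3=6(K_2+1)$.

	Now let $f\ge0$. The function $g=f\sqrt{b_i}$ is the Euclidean norm of $(f\sqrt{q_i},f\phi_i)$.
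	Bound the energy of the first entry by~\eqref{eq:leibniz} and~\eqref{eq:route}, and that of the second by~\eqref{eq:ground} and~\eqref{eq:sub}.
	Since $r\lesssim\ell$ and $\eta\le2\ell\gamma$, the result is
	\[
		\cE(g)\lesssim\ell^2\big(\cE_{p_i}(f)+\gamma\,\pi(p_if^2)\big)\,.
	\]
	We have $f\sqrt{p_i}=g/\sqrt{1+S}$, and
	\[
		\big|\delta\big(g/\sqrt{1+S}\big)\big|\le|\delta g|+\bar g\,|\delta S|\le3|\delta g|+|\delta(Sg)|\,.
	\]
	By~\eqref{eq:mult}, it follows that
	\begin{equation}\label{eq:finalhardy}
		\cE(f\sqrt{p_i})\lesssim\cE(g)+\eta\|g\|^2\lesssim\ell^2\big(\cE_{p_i}(f)+\gamma\,\pi(p_if^2)\big)\,.
	\end{equation}

	Choose $\gamma=K_3/C$, and let $K$ be a sufficiently large universal constant.
	Then~\eqref{eq:finalpoin} and~\eqref{eq:finalhardy} give~\eqref{eq:poin} and~\eqref{eq:hardy}.
	The condition $C\lambda_{m+1}\ge K\ell$ implies the standing assumption $\lambda_{m+1}>8\eta$, and Lemma~\ref{lem:pack} gives $k\le Km\ell^2$.
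	The condition $C\lambda_{m+1}\ge K\ell\log(e\ell)$ implies $\lambda_{m+1}>4\eta\log_2(24n)$, and then $k\le m$.
\end{proof}

\end{document}
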